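# A short proof of linear depth for depth-weighted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a depth-weighted tree, each new vertex chooses its parent with probability proportional to a function $f$ of the parent's depth. Lichev, Linker, Lodewijks and Mitsche proved that, if $f(k+1)/f(k)\to c$, then the depth is linear in the number of vertices when $c>1$ and sublinear when $c=1$. We give a short, elementary proof of this theorem. The linear bound comes from a single drift inequality in discrete time and holds with exponentially small failure probability. We also give a short proof of their theorem on super-exponential weights.

**Keywords:** Random tree, Depth, Lyapunov function

**MSC Subject Classifications:** Primary: 60C05, Secondary: 60G42.

## 1. Introduction

The random recursive tree grows by joining each new vertex to a uniformly chosen old one, and its depth after $n$ steps is asymptotic to $\mathrm e\log n$ [6]. Leckey, Mitsche and Wormald [3] asked what happens when the choice of parent is biased according to distance from the root. We write $|v|$ for this distance, called the *depth* of $v$, and $d(T)$ for the largest depth in a rooted tree $T$.

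**Definition 1.1** (Depth-weighted tree). Let $f:\{0,1,\ldots\}\to(0,\infty)$ be a *weight function*, and let $T_1$ consist of a root labelled $1$. Given $T_n$, form $T_{n+1}$ by joining a new vertex $n+1$ to a vertex $v\in T_n$ chosen with probability
$$\frac{f(|v|)}{Z_n},\qquad\text{where}\quad Z_n:=\sum_{u\in T_n}f(|u|).$$

For $f(k)=c^k$ with $c>2$, it was shown in [3] that $\mathbb E[d(T_n)]=\Omega(n/\log n)$, and linear growth was conjectured. Lichev, Linker, Lodewijks and Mitsche [4] proved the conjecture for every $c>1$ and for a wider class of functions. They also treated bounded, slowly growing and super-exponential weights. Kammerer [2] later extended their results on bounded weights using martingales in discrete time. For exponential weights, we know of no proof of linear depth other than the one in [4].

### 1.1. Our results

#### Exponential weight functions

Our main purpose is a simple proof of [4, Theorem 1.7], which we state with a stronger probability bound in part (i).

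**Theorem 1.2.** *Suppose that $f(k+1)/f(k)\to c\in[1,\infty)$.*

*(i) If $c>1$, there is $\gamma=\gamma(f)>0$ such that $\mathbb P(d(T_n)\le\gamma n)\le \mathrm e^{-\gamma n}$ for all large $n$.*

*(ii) If $c=1$, then $\mathbb P(d(T_n)>\varepsilon n)\le \mathrm e^{-\omega(n)}$ for every $\varepsilon>0$. Hence $d(T_n)/n\to0$ almost surely.*

In [4], the failure probability in (i) is $n^{-\eta}$ for any fixed $\eta>0$, with $\gamma$ depending on $\eta$. Our constants are explicit, so we also obtain the following bound, whose proof is sketched in [4] (see Remark 1.9 there).

**Corollary 1.3.** *Let $f(k)=\exp(k/(\log(k+2))^\alpha)$ with $0<\alpha<1$. There is $\nu>0$ such that, with high probability,*
$$d(T_n)\ge n\exp\big(-\nu(\log n)^\alpha(\log\log n)^2\big).$$

We do not address the conjecture in [4] that $d(T_n)/n$ converges when $c>1$.

#### Super-exponential weight functions

A separate short argument gives [4, Theorem 1.12]. Put $I_n:=\sum_{j=0}^n f(j)/f(j+1)$.

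**Theorem 1.4.** *Suppose that $f(k+1)/f(k)\to\infty$.*

*(i) If $I_n$ is bounded, then $n-d(T_n)$ converges almost surely to a finite, integer-valued random variable.*

*(ii) If $I_n\to\infty$, then $(n-d(T_n))/I_n\to1$ in probability.*

### 1.2. Outline of the proof ideas

The proof of Theorem 1.2(i) in [4] controls the number of vertices at each depth. It embeds the profile in a family of Cox processes, bounds the probability of a large local maximum by tracking trajectories over a block of depths, and then covers the other depths by local maxima.

We show only that the total weight $Z_n$ is exponentially large. This suffices, because $n$ vertices of depth at most $m$ have total weight at most $n\mathrm e^{O(m)}$. To bound $Z_n$, we construct a positive function $V_n$ of the tree $T_n$ and a constant $\rho<1$ such that
$$\mathbb E[V_{n+1}\mid T_n]\le\rho V_n-\frac1{Z_n}. \tag{1.1}$$

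The following motivation for $V_n$ is not used in the proof. The continuous-time version of the model from [3] explodes in finite time, and $1/Z_n$ is the mean duration of its $n$-th step. The expected time remaining until explosion therefore satisfies (1.1) with equality and $\rho=1$. This expected time is the integral over $s$ of a product over vertices, whose factors are the probabilities that a vertex causes no explosion within time $s$. We replace these probabilities by explicit functions that slightly exceed $1$ for small $s$, which gains the factor $\rho$.

Drift inequalities go back to Foster [1], and products over particles are a classical tool for branching processes, as in McKean [5].

Theorem 1.2(ii) already has a short proof in [4]. We use its one-step estimate, followed by a direct union bound. For Theorem 1.4, the lower bound on $n-d(T_n)$ follows the idea of [4]. A matching upper bound on the mean then replaces the joint moment computations of that paper.

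**Structure of the paper.** Section 2 fixes notation. Section 3 proves Theorem 1.2 and Corollary 1.3, and Section 4 proves Theorem 1.4. No result from the cited papers is used in the proofs.

## 2. Preliminaries

An event holds *with high probability* if its probability tends to $1$ as $n\to\infty$. We write $\omega(n)$ for a quantity whose ratio to $n$ tends to infinity.

The labelled tree $T_n$ takes finitely many values and determines $T_1,\ldots,T_{n-1}$. For $k\ge0$, let
$$\zeta_k:=\min\{n: d(T_n)=k\}.$$
If $d(T_n)=k$, the next vertex increases the depth with probability at least $f(k)/(n\max_{j\le k}f(j))$. These lower bounds have infinite sum over $n$, so every $\zeta_k$ is almost surely finite.

## 3. Exponential weight functions

We begin with the case $c=1$.

*Proof of Theorem 1.2(ii).* Put $\varphi(k):=f(k)/\sum_{j\le k}f(j)$. Since $f(k-i)/f(k)\to1$ for each fixed $i$, we have $\varphi(k)\to0$.

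Fix integers $1=t_0<t_1<\dots<t_m\le n$. Suppose that $\zeta_j=t_j$ for $j\le k$ and that $\zeta_{k+1}\ge t_{k+1}$. Then $T_{t_{k+1}-1}$ has a vertex at each of the depths $0,\ldots,k$, and at most $t_{k+1}-t_k$ vertices at depth $k$. The conditional probability that $\zeta_{k+1}=t_{k+1}$ is therefore at most
$$(t_{k+1}-t_k)\varphi(k)\le 2^{t_{k+1}-t_k}\varphi(k).$$
Multiplying over $k<m$ and summing over the at most $2^n$ choices of $t_1,\ldots,t_m$ gives
$$\mathbb P(d(T_n)\ge m)\le4^n\prod_{k<m}\varphi(k).$$
For $m=\lceil\varepsilon n\rceil$, the right-hand side is $\mathrm e^{-\omega(n)}$ because $\varphi(k)\to0$. Almost sure convergence follows from the Borel–Cantelli lemma. ∎

The case $c>1$ rests on the following estimate for the total weight.

**Proposition 3.1.** *Let $A\ge1$ and $b>1$, and suppose that*
$$b^{k-j}f(j)\le Af(k)\qquad\text{for all }0\le j\le k. \tag{3.1}$$
*Choose an integer $L\ge2$ with $b^{L-1}\ge2AL$, and put $\delta:=\frac12(2AL+1)^{-2L}$. Then, for every $n\ge1$,*
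$$\mathbb E\left[\frac{f(0)}{Z_n}\right]\le\delta^{-1}\mathrm e^{-\delta n/2}.$$

*Proof of Theorem 1.2(i) assuming Proposition 3.1.* Fix $b\in(1,c)$. The positive sequence $f(k)/b^k$ is eventually non-decreasing, so (3.1) holds for some $A$.

Let $M\ge1$ be an upper bound for all the ratios $f(k+1)/f(k)$. If $d(T_n)\le m$, then $Z_n\le nM^mf(0)$. Markov's inequality thus gives
$$\mathbb P(d(T_n)\le m)\le nM^m\,\delta^{-1}\mathrm e^{-\delta n/2}. \tag{3.2}$$
Take $m=\gamma n$, where $\gamma>0$ satisfies $\gamma(1+\log M)<\delta/2$. ∎

To prove the proposition we need one test function. Its construction uses the fact that dilating $x^L$ by $b$ gains a factor $b^L$, while differentiating it costs only a factor $L$.

**Lemma 3.2.** *For $A,b,L,\delta$ as in Proposition 3.1, there is a continuously differentiable function $g:[0,\infty)\to\mathbb R$ such that $g(0)=0$, $g(x)\ge\delta(x-2)$ for all $x\ge0$, and*
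$$\mathrm e^{-g(y)}\le1-\frac\delta2-ag'(x)\qquad\text{whenever } x\ge0,\ y\ge bx \text{ and } a\in[2,2A]. \tag{3.3}$$

*Proof.* Put $R:=2AL+1$. Define $G(x):=x^L-x$ on $[0,R]$, continue $G$ along its tangent line beyond $R$, and set $g:=\delta G$. We have $G\ge-1$ on $[0,1]$, $G(1)=0$, and $G'\ge1$ on $[1,\infty)$. Hence $G(x)\ge x-2$.

Fix $x,y,a$ as in (3.3), and put $u:=1+aG'(x)$. Since $G'(x)=L\min\{x,R\}^{L-1}-1$ and $2\le a\le2A$,
$$1-2A\le u\le2AL\min\{x,R\}^{L-1}-1. \tag{3.4}$$

We claim that $G(y)\ge u$. If $y\le R$, the inequality $(y-1)(y^{L-1}-1)\ge0$ gives
$$G(y)\ge y^{L-1}-1\ge2ALx^{L-1}-1\ge u.$$
If $y>R$, then $G(y)\ge R^L-R\ge R^L-R^{L-1}=2ALR^{L-1}\ge u$. This proves the claim.

By (3.4) we have $|u|\le R^L$, so $\delta u^2\le1/2$ and $|\delta u|\le1$. As $\mathrm e^{-t}\le1-t+t^2$ for $|t|\le1$, we conclude that
$$\mathrm e^{-g(y)}\le\mathrm e^{-\delta u}\le1-\delta u+\frac\delta2=1-\frac\delta2-ag'(x).\qquad∎$$

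*Proof of Proposition 3.1.* Put $\rho:=1-\delta/2$ and $w(k):=2\max_{j\le k}b^{k-j}f(j)$. Then $w(k+1)\ge bw(k)$, and $2f(k)\le w(k)\le2Af(k)$ by (3.1). For $s\ge0$, apply (3.3) with $x=w(k)s$, $y=w(k+1)s$ and $a=w(k)/f(k)$. Multiplying by $f(k)$ gives
$$f(k)\,\mathrm e^{-g(w(k+1)s)}\le\rho f(k)-w(k)\,g'(w(k)s). \tag{3.5}$$

Define
$$\Pi_n(s):=\prod_{v\in T_n}\mathrm e^{-g(w(|v|)s)}\qquad\text{and}\qquad V_n:=\int_0^\infty\Pi_n(s)\,\mathrm ds.$$
By Lemma 3.2, $\Pi_n(0)=1$ and $\Pi_n(s)$ decays exponentially as $s\to\infty$. In particular, $0<V_n<\infty$.

Attaching a new vertex to $v$ multiplies $\Pi_n(s)$ by $\mathrm e^{-g(w(|v|+1)s)}$. Therefore, by (3.5),
$$\begin{aligned}
\mathbb E[\Pi_{n+1}(s)\mid T_n]&=\frac{\Pi_n(s)}{Z_n}\sum_{v\in T_n}f(|v|)\,\mathrm e^{-g(w(|v|+1)s)}\\
&\le\rho\,\Pi_n(s)-\frac{\Pi_n(s)}{Z_n}\sum_{v\in T_n}w(|v|)\,g'(w(|v|)s)\\
&=\rho\,\Pi_n(s)+\frac{\Pi_n'(s)}{Z_n}.
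\end{aligned}$$
Integrating over $s$ and using $\int_0^\infty\Pi_n'(s)\,\mathrm ds=-1$ yields (1.1). Taking expectations, we get
$$\mathbb E[V_{n+1}]+\mathbb E[1/Z_n]\le\rho\,\mathbb E[V_n].$$
Both terms on the left are positive. By induction, $\mathbb E[V_n]\le\rho^{n-1}V_1$, and hence $\mathbb E[1/Z_n]\le\rho^nV_1\le\mathrm e^{-\delta n/2}V_1$. Finally, since $w(0)=2f(0)$,
$$V_1\le\int_0^\infty\mathrm e^{-\delta(2f(0)s-2)}\,\mathrm ds=\frac{\mathrm e^{2\delta}}{2\delta f(0)}\le\frac1{\delta f(0)}.\qquad∎$$

This completes the proof of Theorem 1.2. The corollary follows by letting $b$ depend on $n$.

*Proof of Corollary 1.3.* Fix a large $n$ and put $\eta:=(1-\alpha)(\log(n+2))^{-\alpha}$. Since $\log(x+2)\ge x/(x+2)$, the derivative of $x\mapsto x(\log(x+2))^{-\alpha}$ lies in $[\eta,2]$ for $x\in[0,n]$. Thus $\mathrm e^\eta\le f(k+1)/f(k)\le\mathrm e^2$ for $k<n$. Redefine $f$ beyond $n$ so that these inequalities hold for all $k$. This does not change the law of $T_n$.

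Now (3.2) applies with $A=1$, $b=\mathrm e^\eta$, $M=\mathrm e^2$ and $L=1+\lceil2\eta^{-1}\log(1/\eta)\rceil$, because $b^{L-1}\ge\eta^{-2}\ge2L$ for large $n$. For these parameters,
$$\log(1/\delta)=O(L\log L)=O\big((\log n)^\alpha(\log\log n)^2\big)=o(\log n).$$
Hence $\mathbb P(d(T_n)\le\delta n/8)\le n\delta^{-1}\mathrm e^{-\delta n/4}\to0$, which gives the stated bound. ∎

## 4. Super-exponential weight functions

In this section we assume that $r_k:=f(k-1)/f(k)\to0$. Note that $I_n=\sum_{k=1}^{n+1}r_k$. Define
$$X_k:=\zeta_{k+1}-\zeta_k-1\qquad\text{and}\qquad Y_m:=\sum_{k<m}X_k=\zeta_m-m-1.$$
Thus $X_k$ counts the steps that fail to increase the depth while it equals $k$. From $\zeta_{d(T_n)}\le n<\zeta_{d(T_n)+1}$ and $d(T_n)<n$, we get
$$1+Y_{d(T_n)}\le n-d(T_n)\le1+Y_n. \tag{4.1}$$

Choose $k_0\ge1$ such that $r_k\le1/4$ and $f(k-1)=\max_{j<k}f(j)$ for all $k\ge k_0$. The tree $T_{\zeta_{k_0}}$ takes countably many values, so it suffices to prove Theorem 1.4 conditionally on each of them. We fix one such value for the rest of the section, and all probabilities and implicit constants refer to this conditioning.

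For $k\ge k_0$, let $\mathcal F_k$ be the $\sigma$-algebra generated by $T_{\zeta_k}$. Let $\beta_kf(k)$ be the total weight of the vertices of $T_{\zeta_k}$ at depths less than $k$.

**Lemma 4.1.** *For $k\ge k_0$, the mean of $X_k$ is finite, and $\mathbb E[X_k]\le(1+o(1))r_k$ as $k\to\infty$.*

*Proof.* Suppose that $X_k\ge i$. In $T_{\zeta_k+i}$, the depths less than $k$ carry weight at most $(\beta_k+ir_k)f(k)$, while depth $k$ carries weight at least $f(k)$. Comparing the two possible outcomes of the next step gives
$$\mathbb P(X_k>i\mid\mathcal F_k)\le(\beta_k+ir_k)\,\mathbb P(X_k=i\mid\mathcal F_k).$$
Summing over $0\le i<N$, we obtain
$$\mathbb E[\min\{X_k,N\}\mid\mathcal F_k]\le\beta_k+r_k\,\mathbb E[\min\{X_k,N\}\mid\mathcal F_k].$$
Rearranging and letting $N\to\infty$ yields
$$\mathbb E[X_k\mid\mathcal F_k]\le\frac{\beta_k}{1-r_k}\le2\beta_k. \tag{4.2}$$

Each of the $X_k+1$ vertices labelled $\zeta_k,\ldots,\zeta_{k+1}-1$ has weight at most $f(k)$. Hence $\beta_{k+1}\le r_{k+1}(\beta_k+X_k+1)$, and (4.2) gives
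$$\mathbb E[\beta_{k+1}]\le r_{k+1}\big(1+3\,\mathbb E[\beta_k]\big).$$
As $r_{k+1}\le1/4$, induction shows that $\mathbb E[\beta_k]\le\max\{\beta_{k_0},1\}$. The same recursion then gives first $\mathbb E[\beta_k]\to0$, and next $\mathbb E[\beta_k]\le(1+o(1))r_k$. The lemma follows from (4.2). ∎

*Proof of Theorem 1.4.* If $I_n$ is bounded, Lemma 4.1 shows that $Y_\infty:=\sum_kX_k$ is almost surely finite. Since $d(T_n)\to\infty$, (4.1) gives $n-d(T_n)\to1+Y_\infty$ almost surely. This proves (i).

Now suppose that $I_n\to\infty$. For $k\ge k_0$, let $J_k$ be the indicator of $\{X_k\ge1\}$. Since $\beta_k\ge r_k$,
$$p_k:=\mathbb E[J_k\mid\mathcal F_k]=\frac{\beta_k}{1+\beta_k}\ge q_k:=\frac{r_k}{1+r_k}.$$
Write
$$X_k=q_k+(J_k-p_k)+(X_k-J_k+p_k-q_k),$$
and sum each of the three terms over $k_0\le k<m$.

- The first terms sum to $(1+o(1))I_m$.
- The second terms are martingale differences with second moments at most $\mathbb E[J_k]\le\mathbb E[X_k]$. By Lemma 4.1, their sum has second moment $O(I_m)$.
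- The third terms are non-negative and have means $\mathbb E[X_k]-q_k=o(r_k)$. Their sum therefore has mean $o(I_m)$.

Since $Y_{k_0}$ is fixed, Chebyshev's and Markov's inequalities show that $Y_m/I_m\to1$ in probability.

Put $m:=n-\lceil2I_n\rceil$. As $I_n=o(n)$, we have $m\to\infty$ and $I_n-I_m\le\lceil2I_n\rceil\sup_{k>m}r_k=o(I_n)$. With high probability $1+Y_n\le2I_n$, and in that case (4.1) gives $d(T_n)\ge m$. Using (4.1) once more, we find that, with high probability,
$$Y_m\le n-d(T_n)\le1+Y_n.$$
Both bounds, divided by $I_n$, tend to $1$ in probability. This proves (ii). ∎
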